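\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{clrscode}
\usepackage{amssymb}

\newcommand{\ol}[1]{\overline{#1}}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}

\begin{document}

\title[An Embedding Theorem for Small Overlap Monoids]{Small Overlap Monoids: \\ An Embedding Theorem for $C(3)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that every finitely presented homogeneous monoid is a retract of a
monoid satisfying the small overlap condition $C(3)$, and that a finitely
generated homogeneous monoid embeds in a $C(3)$ monoid exactly if its word
problem is solvable in deterministic linear space. It follows that there are
$C(3)$ monoids with PSPACE-complete word problem, with exponential Dehn
function, and with undecidable conjugacy problem. These results hold for the
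strong form of $C(3)$, in which no relation word may be repeated. In contrast,
a $C(3)$ monoid which is cancellative on at least one side has word problem
solvable in quadratic time.
\end{abstract}

\maketitle

A small overlap condition on a monoid presentation restricts the factors which
the sides of the defining relations may have in common. The conditions form a
hierarchy $C(1), C(2), \dots$, modelled on the small cancellation hierarchy of
group theory. Since a monoid relation has two sides, the condition $C(3)$ is
the counterpart of the condition $C(6)$ for groups: each is the borderline case
in which diagrams may contain large parts of the hexagonal tiling. For groups
this case is well behaved. A finitely presented $C(6)$ group has at most
quadratic Dehn function, and solvable word and conjugacy problems
\cite[Chapter~V]{Lyndon77}.

The theory for monoids was founded by Remmers \cite{Remmers71,Remmers80}, who
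proved that under $C(3)$ the lengths of equivalent words differ by at most a
constant factor. The word problem can therefore be solved in exponential time
by exhaustive search. Kambites \cite{Kambites1} raised the question of its true
complexity, and showed that under the stronger condition $C(4)$ it can be solved
in linear time. Monoids satisfying $C(4)$ are also rational, asynchronously
automatic and word hyperbolic \cite{Kambites2}, and have a practical normal form
algorithm \cite{Mitchell}. For $C(3)$ itself, which holds for random
presentations at densities below $1/6$ \cite{Blachar}, the general bound in the
literature has remained exponential (see \cite{Mitchell}), and positive results
have required further hypotheses. Guba \cite{Guba94} proved that a $C(3)$
monoid embeds in a group if the two sides of each relation have different first
letters and different last letters. Weiss \cite{Weiss}, in partial answer to a
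question of Duncan and Gilman \cite{Duncan04}, proved that such a monoid is
automatic if in addition each relation involves at least seven pieces. The
analogy with groups suggests that only technique is lacking, and that $C(3)$
monoids in general should be tractable.

In this paper we show that the analogy fails completely. Call a monoid
\textit{homogeneous} if it can be defined by length-preserving relations. Our
main result (Theorem~\ref{thm_retract}) is that \textit{every finitely presented
homogeneous monoid is a retract of a $C(3)$ monoid}. Thus $C(3)$ monoids contain
free commutative monoids of every rank, positive braid monoids and plactic
monoids, and they inherit every pathology of homogeneous monoids which passes up
from a retract. We deduce an analogue of Higman's embedding theorem
(Theorem~\ref{thm_higman}): \textit{a finitely generated homogeneous monoid
embeds in a $C(3)$ monoid if and only if its word problem is solvable in
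deterministic linear space}. This settles the complexity question, since it
follows that the word problems of $C(3)$ monoids realise the full strength of
linear space, and in particular can be PSPACE-complete. We also obtain $C(3)$
monoids which have exponential Dehn function, which have undecidable conjugacy
problem, which are not automatic, and which have no finite complete rewriting
system. Finally, we show that the hardness of the word problem depends on the
failure of cancellation on both sides: if a $C(3)$ monoid is left or right
cancellative then its word problem is solvable in quadratic time
(Theorem~\ref{thm_quadratic}).

The rest of the paper is in six sections. Section~\ref{sec_prelim} fixes
definitions and records the linear space upper bound. In
Section~\ref{sec_sparse} we reduce homogeneous presentations to a restricted
form, which in Section~\ref{sec_construction} is simulated by a $C(3)$
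presentation. Section~\ref{sec_space} extends the resulting embedding to monoids
which need not be finitely presented, and Section~\ref{sec_decision} draws the
consequences for decision problems. Section~\ref{sec_cancellative}, which
depends only on Section~\ref{sec_prelim}, treats the cancellative case.

Some of the ingredients are classical. The simulation of machines by relations
is due to Post \cite{Post47}, and length-preserving presentations with
PSPACE-complete word problem have long been known \cite{Book81}.
Proposition~\ref{prop_murskii} is a length-preserving variant of the embedding
theorem of Murskii \cite{Murskii67}, whose complexity was studied by Birget
\cite{Birget98}. Section~\ref{sec_cancellative} combines the left-to-right
analysis of \cite{Kambites1} with a style of induction introduced by Garside
\cite{Garside69} and developed by Dehornoy \cite{Dehornoy03}. The principal
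novelty lies in Sections~\ref{sec_sparse} and~\ref{sec_construction}, where
arbitrary rewriting is carried out by relations whose sides are all distinct and
satisfy $C(3)$.

\section{Preliminaries}\label{sec_prelim}

Presentations are finite monoid presentations unless we say otherwise. We
reserve $u = v$ for equality of words, and write $u \equiv v$ both for a
defining relation and for equality in the monoid under discussion. The empty
word is $\epsilon$. A \textit{rewrite} replaces an occurrence of one side of a
defining relation by the other side. The \textit{Dehn function} of a
presentation takes $n$ to the least $d$ such that any two equivalent words of
total length at most $n$ are connected by at most $d$ rewrites.

The sides of the defining relations are called \textit{relation words}. List
them all, with any repetitions. A \textit{piece} is a word which occurs as a
factor in at least two different places in this list; we count $\epsilon$ as a
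piece in any case. Every factor of a piece is a piece. The presentation
\textit{satisfies $C(n)$} if no relation word is a product of fewer than $n$
pieces, and a \textit{$C(3)$ monoid} is a monoid having a presentation which
satisfies $C(3)$. In such a presentation each relation word $R$ is non-empty and
belongs to just one relation, whose other side we denote by $\ol{R}$.

This is the definition used in \cite{Kambites1}, and called \textit{strong}
$C(n)$ in \cite{KambitesNote}. Remmers' original definition ignores repetitions
in the list, and so admits more presentations. The monoids we construct
therefore satisfy $C(3)$ in both senses.

We shall verify $C(3)$ by means of the following observation. A \textit{centre}
of a relation word is a position in it such that neither the prefix ending with
the letter at that position, nor the suffix beginning with that letter, is a
piece.

\begin{proposition}\label{prop_centre}
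If every relation word has a centre then the presentation satisfies $C(3)$.
\end{proposition}
\begin{proof}
Suppose $R = R_1 R_2$, where $R_1$ and $R_2$ may be empty. If the centre lies in
$R_1$ then $R_1$ has a prefix which is not a piece. Otherwise $R_2$ has a suffix
which is not a piece. So $R_1$ and $R_2$ are not both pieces.
\end{proof}

The only result we need from Remmers' theory is the following
(\cite{Remmers71}; see \cite[Theorem~5.2.14]{Higgins92}): \textit{for each
$C(3)$ presentation there is a constant $\delta$ such that $u \equiv v$ implies
$|v| \leq \delta |u|$.} Time and space are measured on deterministic multi-tape
Turing machines.

\begin{proposition}\label{prop_space}
The word problem of a $C(3)$ monoid is solvable in linear space.
\end{proposition}
\begin{proof}
Given $u$ and $v$ of total length $n$, consider the undirected graph whose
vertices are the words of length at most $\delta n$ and whose edges are the
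rewrites. By Remmers' bound, $u \equiv v$ exactly if $u$ and $v$ are connected
in this graph. The graph has $2^{O(n)}$ vertices, and each entry of its
adjacency matrix can be computed in space $O(n)$. Reingold \cite{Reingold08}
showed that connectivity of two vertices in an undirected graph is decidable in
logarithmic space. Running his algorithm, and recomputing entries of the matrix
whenever they are needed, takes space $O(n)$.
\end{proof}

A finitely generated monoid is \textit{homogeneous} if it has a finite
generating set over which equivalent words always have the same length. In such
a monoid a product can be the identity only if every factor is. After discarding
redundant generators, a finitely presented homogeneous monoid has a presentation
in which the two sides of each relation have the same length, and this length is
at least two.

A monoid $N$ is a \textit{retract} of $M$ if there are morphisms
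$\phi : N \to M$ and $\pi : M \to N$ with $\pi \phi$ the identity on $N$. In
this case $\phi$ is an embedding. A retract of a retract of $M$ is a retract of
$M$. We specify morphisms by assigning words to generators, and use the same
symbol for the resulting morphism of free monoids.

\section{Sparse Presentations}\label{sec_sparse}

In an ordinary rewriting system, the effect of a relation may depend in an
arbitrary way upon two adjacent letters. Our $C(3)$ presentations will be able
to imitate this directly only when few combinations of letters occur. In this
section we show that a few combinations are enough.

Consider a presentation whose alphabet $\Sigma$ is partitioned into
\textit{left letters} and \textit{right letters}, and which has the following
property.
\begin{itemize}
\item[(S1)] Every relation is either \textit{unary}, of the form
$z \equiv \ol{z}$ with $z, \ol{z} \in \Sigma$, or \textit{binary}, of the form
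$xy \equiv \hat{x} \hat{y}$ with $x, \hat{x}$ left letters and $y, \hat{y}$
right letters. No word occurs twice in the list of relation words.
\end{itemize}
We refer to the sides of the binary relations as \textit{pairs}. A pair is
\textit{private} if no other pair has the same first letter, and
\textit{shared} otherwise. We call the presentation \textit{sparse} if it
satisfies (S1) and also the following.
\begin{itemize}
\item[(S2)] No two shared pairs have the same last letter.
\item[(S3)] At least one side of each binary relation is private.
\end{itemize}

The essential point is that these conditions allow $x_1 y_1$, $x_2 y_1$ and
$x_2 y_2$ all to be pairs. In the presence of unary relations $x_1 \equiv x_2$
and $y_1 \equiv y_2$, this gives a single element access to three different
relations. Chains of such three-way junctions will let a letter choose which
relation it is about to take part in.

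\begin{proposition}\label{prop_sparse}
Every finitely presented homogeneous monoid is a retract of a monoid with a
sparse presentation.
\end{proposition}
\begin{proof}
We proceed in three steps, each of which exhibits the current monoid as a
retract of the next.

\textbf{Step 1: relations of length two.} Start with a presentation on an
alphabet $A$ in which each relation $u \equiv v$ has $|u| = |v| \geq 2$. Put
$t_a = a$ for $a \in A$. Adjoin a letter $\square$, and a letter $t_w$ for each
prefix $w$ of a relation word with $|w| \geq 2$. Replace the relations by
$$t_w \, a \equiv \square \, t_{wa} \qquad \text{and} \qquad
\square \, t_u \equiv \square \, t_v,$$
the first for each prefix $wa$ of a relation word with $w \neq \epsilon$ and
$a \in A$, and the second for each old relation $u \equiv v$. The old relations
still hold, since
$u \equiv \square^{|u|-1} t_u \equiv \square^{|v|-1} t_v \equiv v$. The map
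$\square \mapsto \epsilon$, $t_w \mapsto w$ respects the new relations, and so
gives the required retraction.

\textbf{Step 2: conditions (S1) and (S2).} Now suppose that all relation words
have length two, and denote the alphabet again by $A$. We construct a
presentation on entirely new letters. Suppose $a \in A$ occurs $d$ times in the
list of relation words. For each $0 \leq i \leq d$ take left letters $x_1, x_2$
and right letters $y_1, y_2$, different for different $(a,i)$, with the unary
relations $x_1 \equiv x_2$ and $y_1 \equiv y_2$. Put
$$I_{a,i} = x_1 y_1, \qquad T_{a,i} = x_2 y_1, \qquad O_{a,i} = x_2 y_2,$$
and impose the binary relations $O_{a,i-1} \equiv I_{a,i}$ for
$1 \leq i \leq d$. For fixed $a$, all the words $I_{a,i}$, $T_{a,i}$ and
$O_{a,i}$ are then equivalent. Allocate the word $T_{a,i}$ to the $i$th
occurrence of $a$, for $1 \leq i \leq d$.

Next, consider an old relation $a_1 a_2 \equiv a_3 a_4$, and let
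$T_1, \dots, T_4$ be the words allocated to its four occurrences of letters. For
this relation take new left letters $g, \ol{z}_1, z_2, \ol{z}_3, z_4$ and new
right letters $h, z_1, \ol{z}_2, z_3, \ol{z}_4$. Impose the unary relations
$z_j \equiv \ol{z}_j$ for $1 \leq j \leq 4$, and the binary relations
$$T_1 \equiv g z_1, \quad T_2 \equiv z_2 h, \quad T_3 \equiv g z_3, \quad
T_4 \equiv z_4 h, \quad \ol{z}_1 \ol{z}_2 \equiv \ol{z}_3 \ol{z}_4.$$
Condition (S1) holds by construction. Every shared pair has one of the forms
$x_2 y_1$, $x_2 y_2$, $g z_1$ or $g z_3$, and no two of these words have the same
last letter, so (S2) holds.

We have
$$T_1 T_2 \ \equiv \ g z_1 z_2 h \ \equiv \ g \ol{z}_1 \ol{z}_2 h \ \equiv \
g \ol{z}_3 \ol{z}_4 h \ \equiv \ g z_3 z_4 h \ \equiv \ T_3 T_4,$$
so $a \mapsto I_{a,0}$ defines a morphism from the old monoid to the new one. In
the other direction, send the letters $x_1, x_2$ belonging to $(a,i)$ to $a$,
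send $z_j$ and $\ol{z}_j$ to $a_j$, and send all other letters to $\epsilon$.
Each new relation becomes trivial or an old relation, and $I_{a,0}$ is sent to
$a$.

\textbf{Step 3: condition (S3).} For each binary relation $e \equiv e'$ take new
left letters $x_1, x_2$ and new right letters $y_1, y_2$, and replace the
relation by
$$e \equiv x_1 y_1, \qquad x_1 \equiv x_2, \qquad y_1 \equiv y_2, \qquad
x_2 y_2 \equiv e'.$$
The new pairs are private and the status of the old ones is unchanged, so the
resulting presentation is sparse. The old relations still hold, and a retraction
is obtained by fixing the old letters and sending $x_1, x_2$ to $e$ and
$y_1, y_2$ to $\epsilon$.
\end{proof}

\section{The Construction}\label{sec_construction}

Fix a sparse presentation on an alphabet $\Sigma$, and a letter
$\xi \in \Sigma$. We shall simulate this presentation by one satisfying $C(3)$.
The letter $\xi$ plays no special role until the proof of
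Theorem~\ref{thm_retract}.

For a pair $e$, write $\ol{e}$ for the other side of its relation. The
\textit{tag} of $e$ is $e$ itself if $e$ is private, and a new symbol $*$ if $e$
is shared. We shall use three facts, which follow from the definitions, from
(S2) and from (S3) respectively.
\begin{itemize}
\item[(T1)] The tag of a pair depends only on its first letter.
\item[(T2)] A pair is determined by its tag and its last letter.
\item[(T3)] The pairs $e$ and $\ol{e}$ have different tags, and hence different
first letters.
\end{itemize}
Choose an integer $K \geq 2$, distinct numbers $n(\alpha)$ in
$\{0, \dots, K-1\}$ for the tags $\alpha$, with $n(\alpha) = 0$ exactly if
$\alpha = *$, and distinct numbers $k(\rho)$ in $\{1, \dots, K-1\}$ for the
binary relations $\rho$.

The new generators are a \textit{padding letter} $p$, the \textit{signals}
$$a_0, \ a_1, \ b_0, \ b_1, \ c_1, \ c_2, \ c_3, \quad
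\sigma_\alpha, \ \tau_\alpha, \quad \lambda_e, \ \mu_e, \ \nu_e,$$
and the \textit{states}
$$z, \quad q_0, \ q_1, \quad x', \ x'', \quad y', \quad m_\alpha, \quad g_e,
\quad h_\rho.$$
Here $z$ ranges over $\Sigma$, $x$ over the first letters of pairs, $y$ over the
last letters of pairs, $\alpha$ over the tags, $e$ over the pairs and $\rho$
over the binary relations. There is one proviso: the state $\xi$ is not itself a
generator, but stands everywhere for a product $\xi_1 \xi_2$ of two generators.

Write $P$ for $p^K$. The relations are as follows. There is a relation
\eqref{R1} for each unary relation $z \equiv \ol{z}$. In
\eqref{R2}--\eqref{R9}, $e = xy$ is any pair, $\alpha$ is its tag, $\rho$ is its
relation, $\ol{e} = \hat{x} \hat{y}$, $n = n(\alpha)$ and $k = k(\rho)$. A
relation which arises from several pairs (in either orientation) is included
only once.
\begin{align}
a_0 \, P \, q_0 \, P \, b_0 \ &\equiv \ a_1 \, P \, q_1 \, P \, b_1
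   \tag{R0}\label{R0} \\
b_1 \, P \, z \, P \, a_1 \ &\equiv \ b_1 \, P \, \ol{z} \, P \, a_1
   \tag{R1}\label{R1} \\
b_0 \, P \, y \, P \, a_0 \ &\equiv \ c_1 \, P \, y' \, P \, a_0
   \tag{R2}\label{R2} \\
b_0 \, P \, x \, P \, a_0 \, p^{K-n} \ &\equiv \
   b_0 \, P \, x' \, P \, \sigma_\alpha
   \tag{R3}\label{R3} \\
\sigma_\alpha \, p^n \, q_0 \, P \, c_1 \, p^{K-n} \ &\equiv \
   c_2 \, P \, m_\alpha \, P \, \tau_\alpha
   \tag{R4}\label{R4} \\
b_1 \, P \, x' \, P \, c_2 \ &\equiv \ b_1 \, P \, x'' \, P \, c_3
   \tag{R5}\label{R5} \\
p^{K-k} \, \tau_\alpha \, p^n \, y' \, P \, a_1 \, p^{K-n} \ &\equiv \
   \lambda_e \, P \, g_e \, P \, a_1 \, p^{K-n}
   \tag{R6}\label{R6} \\
p^{K-k} \, c_3 \, P \, m_\alpha \, p^k \, \lambda_e \ &\equiv \
   \mu_e \, P \, h_\rho \, P \, \nu_e
   \tag{R7}\label{R7} \\
p^{K-k} \, b_0 \, P \, x'' \, p^k \, \mu_e \ &\equiv \
   p^{K-k} \, b_0 \, P \, \hat{x}'' \, p^k \, \mu_{\ol{e}}
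   \tag{R8}\label{R8} \\
\nu_e \, P \, g_e \, P \, a_0 \ &\equiv \
   \nu_{\ol{e}} \, P \, g_{\ol{e}} \, P \, a_0
   \tag{R9}\label{R9}
\end{align}
By (T1) there is just one relation \eqref{R3} for each $x$. Let $M$ be the
monoid presented.

Informally, the letters of $\Sigma$ will be separated by copies of the left side
of \eqref{R0}, which act as clocks. To apply a binary relation, $x$ sends its
tag to $y$ through the clock between them. By (T2) this is enough for $y$ to
identify the pair, which it reports back to $x$, and the two letters then change
together. The difficulty is that a state which can receive several different
signals lies in several relation words which agree from that state onwards. The
powers of $p$ overcome this by making these words occupy staggered positions, so
that none of them covers the relevant part of another.

\begin{lemma}\label{lemma_c3}
The presentation \eqref{R0}--\eqref{R9} satisfies $C(3)$.
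\end{lemma}
\begin{proof}
We find a centre for each relation word and apply
Proposition~\ref{prop_centre}. Each relation word contains exactly one state,
with exactly one signal to its left and one to its right. Call the left sides of
\eqref{R4}, \eqref{R6} and \eqref{R7} and both sides of \eqref{R8}
\textit{exceptional}, and the other relation words \textit{ordinary}. The
following table lists the left and right signals of all the relation words
containing each state. Each entry corresponds to at most one word in the list of
relation words; for $z \in \Sigma$ this uses (S1).
$$\begin{array}{c|l|l}
\text{state} & \text{ordinary words} & \text{exceptional words} \\ \hline
z \in \Sigma & (b_0, a_0), \ (b_1, a_1) & \\
q_0 & (a_0, b_0) & (\sigma_\alpha, c_1) \text{ for each tag } \alpha \\
q_1 & (a_1, b_1) & \\
x' & (b_0, \sigma_\alpha), \ (b_1, c_2) & \\
x'' & (b_1, c_3) & (b_0, \mu_e) \text{ for each } e \text{ beginning with } x \\
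y' & (c_1, a_0) & (\tau_\alpha, a_1) \text{ for each } e \text{ ending with } y \\
m_\alpha & (c_2, \tau_\alpha) & (c_3, \lambda_e) \text{ for each } e \text{ with tag } \alpha \\
g_e & (\lambda_e, a_1), \ (\nu_e, a_0) & \\
h_\rho & (\mu_e, \nu_e), \ (\mu_{\ol{e}}, \nu_{\ol{e}}) &
\end{array}$$

\textbf{Ordinary words.} The table shows that an ordinary word is determined by
its state and its left signal, and also by its state and its right signal. The
position of the state is therefore a centre. (If the state is $\xi$, take the
position of $\xi_1$.)

\textbf{The left sides of \eqref{R4} and \eqref{R6}.} We claim that the position
just after the left signal is a centre. Consider first the prefix ending there.
If $\alpha$ is a private pair then $n \geq 1$, so the prefix ends with
$\sigma_\alpha p$ or $\tau_\alpha p$. Each of the letters $\sigma_\alpha$ and
$\tau_\alpha$ then has just one other occurrence, as the last letter of the
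right side of \eqref{R3} or \eqref{R4} respectively, where it is not followed by
$p$. If $\alpha = *$ then $n = 0$, so the prefix ends with $\sigma_* q_0$ or
$\tau_* y'$. The first of these occurs only once, and by (T2) so does the
second. In all cases the prefix is not a piece.

The suffix beginning at the chosen position is
$$p^n \, q_0 \, P \, c_1 \, p^{K-n} \qquad \text{or} \qquad
p^n \, y' \, P \, a_1 \, p^{K-n}.$$
Any occurrence of this word lies in an exceptional word with the same state,
belonging to some tag $\beta$. The powers of $p$ before the state give
$n(\beta) \geq n$, and those at the end give $K - n(\beta) \geq K - n$. Hence
$\beta = \alpha$. For \eqref{R4} this identifies the relation word, and by (T2)
it does so for \eqref{R6} too. So the suffix is not a piece.

\textbf{The left side of \eqref{R7} and the sides of \eqref{R8}.} We claim that
the position just before the right signal is a centre. Since $k \geq 1$, the
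suffix beginning there is $p \lambda_e$ or $p \mu_e$. Each of $\lambda_e$ and
$\mu_e$ has just one other occurrence, as the first letter of the right side of
\eqref{R6} or \eqref{R7} respectively. So the suffix is not a piece.

The prefix ending at the chosen position is
$$p^{K-k} \, c_3 \, P \, m_\alpha \, p^k \qquad \text{or} \qquad
p^{K-k} \, b_0 \, P \, x'' \, p^k.$$
Any occurrence of this word lies in an exceptional word with the same state,
belonging to some pair $f$. Comparing the powers of $p$ at the two ends as
before, we see that $f$ belongs to the relation $\rho$, so that $f = e$ or
$f = \ol{e}$. But $f$ has the same tag as $e$ in the first case, and the same
first letter in the second. By (T3) we have $f = e$, so the prefix is not a
piece.
\end{proof}

We turn to the simulation. Define the \textit{skeleton} of a relation to be the
relation obtained by deleting every $p$. Let $\psi$ be the morphism which fixes
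the states and acts on signals by
\begin{align*}
\sigma_\alpha &\mapsto P \, \sigma_\alpha \, p^{n(\alpha)}, &
\lambda_e &\mapsto p^{k(\rho)} \, \lambda_e \, P, \\
\tau_\alpha &\mapsto P \, \tau_\alpha \, p^{n(\alpha)}, &
\mu_e &\mapsto p^{k(\rho)} \, \mu_e \, P,
\end{align*}
where $\rho$ is the relation containing $e$, and by $s \mapsto P s P$ for every
other signal $s$. Applying $\psi$ to the skeleton of a relation $R \equiv \ol{R}$
gives $p^i R p^j \equiv p^i \ol{R} p^j$, where $(i,j)$ is
\begin{itemize}
\item $(K,n)$ for \eqref{R3} and \eqref{R4};
\item $(k,n)$ for \eqref{R6};
\item $(k,K)$ for \eqref{R7} and \eqref{R8}; and
\item $(K,K)$ for the remaining relations.
\end{itemize}
Consequently, words which are connected by the skeleton relations have images
under $\psi$ which are equal in $M$.

Put $C_0 = a_0 q_0 b_0$ and $C_1 = a_1 q_1 b_1$. For a word
$w = z_1 \dots z_r$ over $\Sigma$, define
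$$[w] \ = \ \psi(C_0 \, z_1 \, C_0 \, z_2 \, C_0 \dots C_0 \, z_r \, C_0).$$

\begin{lemma}\label{lemma_simulation}
If $u$ and $v$ are equivalent in the sparse presentation then $[u] \equiv [v]$
in $M$.
\end{lemma}
\begin{proof}
It suffices to simulate each defining relation using the skeleton relations. For
a unary relation, \eqref{R0} and \eqref{R1} give
$$C_0 z C_0 \ \equiv \ C_1 z C_1 \ \equiv \ C_1 \ol{z} C_1 \ \equiv \
C_0 \ol{z} C_0.$$
For a pair $e = xy$, with the notation used above, we have
\begin{align*}
C_0 \, x \, C_0 \, y \, C_0 \
&\equiv \ C_0 \, x' \, \sigma_\alpha \, q_0 \, c_1 \, y' \, C_0
   && \text{by \eqref{R2} and \eqref{R3}} \\
&\equiv \ C_0 \, x' \, c_2 \, m_\alpha \, \tau_\alpha \, y' \, C_0
   && \text{by \eqref{R4}} \\
&\equiv \ C_1 \, x' \, c_2 \, m_\alpha \, \tau_\alpha \, y' \, C_1
   && \text{by \eqref{R0}} \\
&\equiv \ C_1 \, x'' \, c_3 \, m_\alpha \, \lambda_e \, g_e \, C_1
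   && \text{by \eqref{R5} and \eqref{R6}} \\
&\equiv \ C_1 \, x'' \, \mu_e \, h_\rho \, \nu_e \, g_e \, C_1
   && \text{by \eqref{R7}} \\
&\equiv \ C_0 \, x'' \, \mu_e \, h_\rho \, \nu_e \, g_e \, C_0
   && \text{by \eqref{R0}.}
\end{align*}
The relations \eqref{R8} and \eqref{R9} take the last word to
$C_0 \, \hat{x}'' \, \mu_{\ol{e}} \, h_\rho \, \nu_{\ol{e}} \, g_{\ol{e}} \, C_0$.
By the same calculation for the pair $\ol{e}$, this is equivalent to
$C_0 \, \hat{x} \, C_0 \, \hat{y} \, C_0$.
\end{proof}

For the converse we need no analysis of the words which can arise in a
derivation, because the simulation can be undone by a morphism. Let $\theta$ be
given by
$$z \mapsto z, \qquad x', x'' \mapsto x, \qquad y' \mapsto y, \qquad
\lambda_e, \mu_e \mapsto \text{the last letter of } e,$$
with all other generators sent to $\epsilon$. For the letter $\xi$ we put
$\theta(\xi_1) = \xi$ and $\theta(\xi_2) = \epsilon$.

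\begin{lemma}\label{lemma_projection}
The map $\theta$ defines a morphism from $M$ to the monoid given by the sparse
presentation, and $\theta([w]) = w$ for every word $w$ over $\Sigma$.
\end{lemma}
\begin{proof}
Under $\theta$, the relation \eqref{R1} becomes $z \equiv \ol{z}$ and \eqref{R8}
becomes $xy \equiv \hat{x} \hat{y}$. Both sides of \eqref{R3} and \eqref{R5}
become $x$, both sides of \eqref{R2}, \eqref{R6} and \eqref{R7} become $y$, and
both sides of \eqref{R0}, \eqref{R4} and \eqref{R9} become $\epsilon$. The last
claim is clear from the definitions.
\end{proof}

The map $w \mapsto [w]$ is not a morphism, since $[u][v]$ has two adjacent
clocks where $[uv]$ has one. We correct this by placing the two halves of $\xi$
at the ends of the encoded words.

\begin{theorem}\label{thm_retract}
Every finitely presented homogeneous monoid is a retract of a $C(3)$ monoid.
\end{theorem}
\begin{proof}
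Let $N$ be given by length-preserving relations between non-empty words over an
alphabet $A$, and let $\#$ be a new letter. For a non-empty word $u$ over $A$,
let $u^\#$ be the result of inserting $\#$ between each two consecutive letters.
Let $N^\#$ be the homogeneous monoid generated by $A \cup \{ \# \}$ with a
relation $u^\# \equiv v^\#$ for each defining relation $u \equiv v$ of $N$.
Deleting $\#$ defines a morphism $N^\# \to N$.

By Proposition~\ref{prop_sparse}, $N^\#$ is a retract of a monoid $Q$ with a
sparse presentation on an alphabet $\Sigma$. Let $\chi : N^\# \to Q$ be the
embedding, and let $\omega : Q \to N$ be the retraction followed by deletion of
$\#$. Thus $\omega \chi(a) \equiv a$ for $a \in A$, and
$\omega \chi(\#) \equiv \epsilon$. Since $\chi$ is an embedding, the word
$\chi(\#)$ is non-empty; write it as $\xi t$ with $\xi \in \Sigma$. As $N$ is
homogeneous, $\omega$ sends both $\xi$ and $t$ to the identity.

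Construct $M$ as above with this choice of $\xi$. It is a $C(3)$ monoid by
Lemma~\ref{lemma_c3}. For $a \in A$ put
$$\phi(a) \ = \ \xi_2 \, [t \, \chi(a)] \, \xi_1.$$
We have $[w] \, \xi_1 \xi_2 \, [w'] = [w \xi w']$ for all words $w$ and $w'$
over $\Sigma$, and $\xi t = \chi(\#)$. Hence for every non-empty word $u$ over
$A$,
$$\phi(u) \ = \ \xi_2 \, [t \, \chi(u^\#)] \, \xi_1.$$
If $u \equiv v$ is a defining relation of $N$ then
$\chi(u^\#) \equiv \chi(v^\#)$ in $Q$, so $\phi(u) \equiv \phi(v)$ by
Lemma~\ref{lemma_simulation}. Thus $\phi$ defines a morphism $N \to M$. By
Lemma~\ref{lemma_projection}, $\pi = \omega \theta$ is a morphism $M \to N$, and
$\pi \phi(a) = \omega(t \, \chi(a) \, \xi) \equiv a$ for every $a \in A$.
\end{proof}

\section{Linear Space and Embeddings}\label{sec_space}

In this section we identify exactly which finitely generated homogeneous monoids
embed in $C(3)$ monoids. In view of Theorem~\ref{thm_retract}, what is needed is
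an embedding into a finitely presented monoid which preserves homogeneity.

\begin{proposition}\label{prop_murskii}
A finitely generated homogeneous monoid with word problem solvable in linear
space embeds in a finitely presented homogeneous monoid.
\end{proposition}
\begin{proof}
Let $S$ be such a monoid, homogeneous with respect to the generating set $A$.
For a non-empty word $w$ over $A$, let $\tilde{w}$ be the lexicographically
first word equal to $w$ in $S$. We can compute $\tilde{w}$ in linear space by
testing the words of length $|w|$ in order. By the usual tape compression, this
can be done by a deterministic one-tape machine which never leaves the cells
occupied by its input.

We set up the machine as follows. It has a state set $Q$ and a tape alphabet
$\Gamma$ disjoint from $A$. Each tape symbol may carry a \textit{left mark}, a
\textit{right mark}, both or neither. For each $a \in A$ there are four
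\textit{input symbols} representing $a$, one with each marking. A
\textit{configuration} is a word over $\Gamma \cup (Q \times \Gamma)$ with
exactly one letter (the \textit{head}) in $Q \times \Gamma$, in which precisely
the first letter has a left mark and precisely the last has a right mark. The
moves are given by finitely many length-preserving rules of length one or two.
The two sides of a rule each contain one head and have their marks in the same
places. In a rule of length two, the first letter has no right mark and the
second has no left mark. At most one move applies to each configuration.

Let $I(w)$ and $F(w)$ be the configurations which spell $w$ in input symbols,
with the head on the last letter in the initial state $q_I$ and the final state
$q_F$ respectively. We require the following.
\begin{itemize}
\item[(M1)] The machine takes $I(w)$ to $F(\tilde{w})$, and has no moves in
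state $q_F$.
\item[(M2)] If the machine is started with its head on the last letter in state
$q_I$, in a configuration not of the form $I(w)$, then it never reaches state
$q_F$.
\end{itemize}
To ensure (M2), let the machine begin by checking that all its symbols are input
symbols. Call a configuration \textit{good} if the machine takes it to some
$F(w)$; its \textit{value} is then the element of $S$ represented by $w$. By
determinism and (M1), applying a rule forwards or backwards to a good
configuration gives a good configuration with the same value.

Take a new state $q_L$, and let $L(w)$ be obtained from $I(w)$ by changing the
state to $q_L$ and removing the right mark. Let $N$ be generated by $A$,
$\Gamma$ and $(Q \cup \{ q_L \}) \times \Gamma$, subject to the rules of the
machine and the relations
\begin{equation}\label{eqn_load}
a \equiv L(a), \qquad (q_L, \gamma) \, a \equiv \gamma \, (q_L, \dot{a}), \qquad
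(q_L, \gamma) \equiv (q_I, \gamma^+).
\end{equation}
Here $a \in A$, $\dot{a}$ is the unmarked input symbol for $a$, $\gamma$ is any
input symbol without a right mark, and $\gamma^+$ is $\gamma$ with a right mark
added. Then $N$ is finitely presented and homogeneous. In $N$ we have
$w \equiv L(w) \equiv I(w) \equiv F(\tilde{w})$ for every non-empty word $w$
over $A$, so the inclusion of $A$ defines a morphism $S \to N$.

To see that this is injective, call a word \textit{admissible} if it is a
product of \textit{blocks}, each of which is a letter of $A$, a word $L(w)$ or a
good configuration. The blocks begin exactly at the letters which lie in $A$ or
have a left mark, so this factorisation is unique. Give $a \in A$ and $L(w)$ the
values represented by $a$ and $w$, and give an admissible word the product of
the values of its blocks. We claim that every rewrite preserves admissibility
and value.

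An occurrence of either side of a machine rule lies within one block. This block
contains a state of $Q$, so it is a good configuration, and the claim follows.
A letter with state $q_L$ is always the last letter of a block $L(w)$. Hence the
first relation in \eqref{eqn_load} exchanges the blocks $a$ and $L(a)$, and the
second exchanges two adjacent blocks $L(w)$ and $a$ with one block $L(wa)$. The
third, applied forwards, replaces $L(w)$ by $I(w)$. Applied backwards, it acts
on a good configuration whose head is on the last letter in state $q_I$. By (M2)
this is some $I(w)$, and it is replaced by $L(w)$. This proves the claim. Words
over $A$ are admissible, so if two of them are equal in $N$ then they are equal
in $S$.
\end{proof}

\begin{theorem}\label{thm_higman}
A finitely generated homogeneous monoid embeds in a $C(3)$ monoid if and only if
its word problem is solvable in deterministic linear space.
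\end{theorem}
\begin{proof}
Sufficiency follows from Proposition~\ref{prop_murskii} and
Theorem~\ref{thm_retract}. Conversely, an embedding replaces each generator by a
fixed word, and so increases lengths by at most a constant factor. Necessity
therefore follows from Proposition~\ref{prop_space}.
\end{proof}

\section{Decision Problems}\label{sec_decision}

Our first application shows that the upper bound in
Proposition~\ref{prop_space} is exact.

\begin{theorem}\label{thm_pspace}
For every language $L$ decidable in linear space there are a $C(3)$
presentation, words $s$, $t$ and $f$, and a morphism $\phi$ of free monoids, such
that $w \in L$ if and only if $s \, \phi(w) \, f \equiv t \, \phi(w) \, f$. In
particular, there is a $C(3)$ monoid with PSPACE-complete word problem.
\end{theorem}
\begin{proof}
Adjoin letters $s_0$, $t_0$ and $f_0$ to the alphabet of $L$, and let $S$ be the
homogeneous monoid with the (possibly infinitely many) relations
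$s_0 w f_0 \equiv t_0 w f_0$ for $w \in L$. Occurrences of relation words cannot
overlap, and a rewrite changes only the first letter of one of them. So two
words are equal in $S$ exactly if they become identical when each factor
$t_0 w f_0$ with $w \in L$ is replaced by $s_0 w f_0$. This can be tested in
linear space. It also shows that, for $w$ over the alphabet of $L$, we have
$s_0 w f_0 \equiv t_0 w f_0$ exactly if $w \in L$. Now take $\phi$ to be the
embedding given by Theorem~\ref{thm_higman}, and $s$, $t$, $f$ the images of
$s_0$, $t_0$, $f_0$.

For the last statement, let $L$ be the set of true quantified Boolean formulas,
which is decidable in linear space and PSPACE-complete \cite{Stockmeyer73}, and
recall Proposition~\ref{prop_space}.
\end{proof}

Thus the word problem is solvable in polynomial time for every $C(3)$ monoid if
and only if $\mathrm{P} = \mathrm{PSPACE}$. For the lengths of derivations we
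have an unconditional statement. Remmers' bound shows that the Dehn function of
a $C(3)$ presentation is at most exponential, since a shortest derivation
repeats no word, and this too is exact.

\begin{theorem}\label{thm_dehn}
There is a $C(3)$ presentation whose Dehn function is $2^{\Theta(n)}$.
\end{theorem}
\begin{proof}
Let $N$ be generated by $0, 1, c, r, f$ subject to the following rules, regarded
as relations:
$$r f \to c f, \qquad 1 c \to c 0, \qquad 0 c \to 1 r, \qquad r 0 \to 0 r.$$
Starting from $0^n r f$, the rules count in binary, passing through $1^n r f$
and stopping at $c \, 0^n f$. Every word equivalent to these contains exactly
one letter $c$ or $r$, and so admits at most one forward rewrite. Since
$c \, 0^n f$ admits none, the graph of rewrites on this equivalence class is a
tree. Every derivation from $0^n r f$ to $1^n r f$ is therefore at least as long
as the forward one, which has at least $2^n - 1$ steps.

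Let $\phi : N \to M$ and $\pi : M \to N$ be given by Theorem~\ref{thm_retract}.
No two distinct generators of $N$ are equivalent, so $\pi \phi$ fixes each word.
There is a constant $\kappa$ such that the images under $\pi$ of the two sides
of any relation of $M$ are connected by at most $\kappa$ rewrites. Hence
$\phi(0^n r f)$ and $\phi(1^n r f)$ are equivalent words of length $O(n)$ which
cannot be connected by fewer than $(2^n - 1)/\kappa$ rewrites.
\end{proof}

Problems which involve an unknown element escape Remmers' bound altogether.
Following Otto \cite{Otto84}, we call $u$ and $v$ \textit{conjugate} if
$ux \equiv xv$ and $yu \equiv vy$ for some $x$ and $y$. (There are other notions
of conjugacy for monoids; see \cite{Cummings14} for one which is decidable under
$C(3)$.) We use the word \textit{automatic} in the sense of \cite{Campbell01}.

\begin{theorem}\label{thm_conjugacy}
There is a $C(3)$ monoid in which it is undecidable, given $u$ and $v$, whether
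$u$ and $v$ are conjugate, and also whether $xu \equiv xv$ for some $x$. This
monoid is not automatic.
\end{theorem}
\begin{proof}
By the Novikov--Boone theorem (see \cite[Chapter~IV]{Lyndon77}) there is a
finitely presented group $G$ with undecidable word problem. Take a finite monoid
presentation for $G$ on an alphabet $A$. Adjoin a letter $\square$ which
commutes with every generator, and pad the shorter side of each of the original
relations with copies of $\square$ so that the lengths agree. This defines a
finitely presented homogeneous monoid $N$, with a morphism $N \to G$ which fixes
$A$ and sends $\square$ to the identity. Let $\phi : N \to M$ and
$\pi : M \to N$ be given by Theorem~\ref{thm_retract}.

Let $w$ be a word of length $n$ over $A$, and put $u = \phi(w)$ and
$v = \phi(\square^n)$. Suppose $w$ is trivial in $G$. A derivation from $w$ to
$\epsilon$ can be imitated in $N$ given enough copies of $\square$, so
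$\square^i w \equiv \square^{i+n}$ for some $i$. Since $\square$ is central in
$N$, the element $x = \phi(\square^i)$ satisfies all three equations
$$ux \equiv xv, \qquad xu \equiv vx, \qquad xu \equiv xv.$$
Conversely, if any one of these equations has a solution in $M$, then applying
$\pi$ and the morphism to $G$ shows that $w$ is trivial in $G$. So both problems
are undecidable.

Suppose $M$ had an automatic structure with language of representatives $L$. By
composing multiplier automata we could construct, from any word $u$, a
synchronous automaton for the relation
$\{ (x,y) \in L \times L : xu \equiv y \}$. Testing whether the relations for
$u$ and $v$ intersect would then decide the second problem.
\end{proof}

As a last example of the use of Theorem~\ref{thm_retract}, we consider
finiteness conditions.

\begin{corollary}\label{cor_fdt}
There is a $C(3)$ monoid which does not have finite derivation type, and hence
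has no finite complete rewriting system over any generating set.
\end{corollary}
\begin{proof}
There is a finitely presented homogeneous monoid which does not have finite
derivation type \cite{Cain17}. Finite derivation type passes to retracts
\cite{Wang00}, and holds for every monoid with a finite complete rewriting
system \cite{Squier94}. Now apply Theorem~\ref{thm_retract}.
\end{proof}

\section{The Cancellative Case}\label{sec_cancellative}

The construction of Section~\ref{sec_construction} uses relations whose sides
have a common first letter, and also relations whose sides have a common last
letter. We now show that if either kind is absent then the word problem is
tractable.

Suppose first that a $C(3)$ presentation has a relation $ar \equiv as$, where
$a$ is a letter. Then $r \neq s$, and $r$ has no relation word as a factor,
since such a relation word would be a piece. So $r \not\equiv s$ and the monoid
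is not left cancellative. Until the statement of Theorem~\ref{thm_quadratic} we
fix a $C(3)$ presentation in which, on the contrary, \textit{the two sides of
each relation begin with different letters}.

For non-empty words, write $u \approx v$ if $u = au'$ and $v = av'$ for some
letter $a$ and words $u' \equiv v'$. This is an equivalence relation. The first
part of the next lemma says that the monoid is left cancellative; the
corresponding criterion for $C(4)$ is in \cite{KambitesUniform}.

\begin{lemma}\label{lemma_front}
Let $u$ and $v$ be non-empty words with $u \equiv v$.
\begin{itemize}
\item[(i)] If $u$ and $v$ begin with the same letter then $u \approx v$.
\item[(ii)] If they begin with different letters then $u \approx R w$ and
$v \approx \ol{R} w$ for some relation word $R$ and some word $w$.
\item[(iii)] Suppose $u \approx v$, $u = rw$ and $v = Sz$, where $S$ is a
relation word, $r$ is a suffix of a relation word $R$, and $r$ is not a piece.
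Then $r = R = S$.
\end{itemize}
\end{lemma}
\begin{proof}
Let $\ell(u)$ be the greatest length of a word equivalent to $u$, which is
finite by Remmers' bound. Deleting the first letter of a word strictly reduces
$\ell$. We prove the three statements together by induction on $\ell(u)$. The
inductive hypothesis for (i) allows us, whenever $qx \approx qy$ with $q$
non-empty and $\ell(qx) \leq \ell(u)$, to cancel $q$ one letter at a time and
conclude that $x \equiv y$.

We begin with (iii). Let $q$ be the longest common prefix of $r$ and $S$, which
is non-empty, and write $r = qr'$ and $S = qs$. Unless $r = R = S$, we have found
two different occurrences of $q$ in relation words, so $q$ is a piece. Then $r'$
is non-empty, and $s$ is not a piece by $C(3)$. So $r'$ and $s$ are non-empty
and begin with different letters. Cancelling $q$ gives $r'w \equiv sz$, with a
smaller value of $\ell$. By the inductive hypothesis for (ii) we have
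$sz \approx Tz'$ for some relation word $T$, and by the inductive hypothesis for
(iii) it follows that $s = S$. This is impossible since $q$ is non-empty.

For (i) and (ii), take a derivation from $u$ to $v$. Let
$R_i w_i \to \ol{R_i} w_i$, for $1 \leq i \leq m$, be those of its rewrites
which involve the first letter. If $m = 0$ then $u \approx v$. Otherwise
$$u \approx R_1 w_1, \qquad \ol{R_i} w_i \approx R_{i+1} w_{i+1} \quad
(1 \leq i < m), \qquad \ol{R_m} w_m \approx v.$$
By (iii) we have $R_{i+1} = \ol{R_i}$, and cancelling this word gives
$w_i \equiv w_{i+1}$. If $m$ is even then $v \approx R_1 w_1 \approx u$. If $m$
is odd then $v \approx \ol{R_1} w_1$, and $u$ and $v$ begin with different
letters. This proves (i) and (ii).
\end{proof}

To make part (ii) effective, we show that $R$ and $w$ can be found by a single
pass along $u$. Say that a word $u$ \textit{selects} a relation word $R$ if the
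longest common prefix of $u$ and $R$ is not a piece. A word selects at most one
relation word, since otherwise the shorter of the two common prefixes would be a
piece.

\begin{lemma}\label{lemma_ladder}
Suppose $u \approx Rw$ where $R$ is a relation word. Write $u = qu'$ and
$R = qs$, where $q$ is the longest common prefix of $u$ and $R$. Then $u$
selects $R$. Moreover, if $s \neq \epsilon$ then $u' \approx Sz$ for some word
$z$ and some relation word $S$ such that $s$ is a prefix of $\ol{S}$.
\end{lemma}
\begin{proof}
If $s = \epsilon$ then $q = R$, which is not a piece. Suppose then that
$s \neq \epsilon$. Cancelling $q$ gives $u' \equiv sw$, so $u'$ is non-empty,
and it begins with a different letter from $s$. By Lemma~\ref{lemma_front}(ii)
we have $u' \approx Sz$ and $sw \approx \ol{S} z$ for some relation word $S$.
Since $q$ is non-empty we have $s \neq R$, so Lemma~\ref{lemma_front}(iii) shows
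that $s$ is a piece. By $C(3)$, $q$ is not a piece, and so $u$ selects $R$.

Now write $s = q's'$ and $\ol{S} = q't$, where $q'$ is the longest common prefix
of $s$ and $\ol{S}$. Then $q'$ is a non-empty piece, so $t$ is a proper suffix
of $\ol{S}$ which is not a piece. If $s'$ were non-empty then $s'w$ and $tz$
would be equivalent words with different first letters. By
Lemma~\ref{lemma_front}(ii) we would have $tz \approx Tz'$ for some relation
word $T$, contradicting Lemma~\ref{lemma_front}(iii). So $s = q'$ is a prefix of
$\ol{S}$.
\end{proof}

The resulting algorithm is shown in Figure~\ref{fig_algorithm}.

\begin{figure}
\begin{codebox}
\Procname{$\proc{Flip}(u)$}
\li \If $u$ selects no relation word
\li     \Then \Return \const{Fail}
        \End
\li \kw{let} $R$ be the relation word selected by $u$
\li \kw{let} $u = qu'$ and $R = qs$, with $q$ as long as possible
\li \If $s \neq \epsilon$
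\li     \Then $u' \gets \proc{Flip}(u')$
        \End
\li \If $u' = \const{Fail}$ or $s$ is not a prefix of $u'$
\li     \Then \Return \const{Fail}
        \End
\li \Return $\ol{R} w$, where $u' = sw$
\end{codebox}
\begin{codebox}
\Procname{$\proc{Equal}(u,v)$}
\li \If $u = \epsilon$ and $v = \epsilon$
\li     \Then \Return \const{Yes}
        \End
\li \If $u = \epsilon$ or $v = \epsilon$
\li     \Then \Return \const{No}
        \End
\li \If the first letters of $u$ and $v$ differ
\li     \Then $u \gets \proc{Flip}(u)$
        \End
\li \If $u = \const{Fail}$ or the first letters of $u$ and $v$ differ
\li     \Then \Return \const{No}
        \End
\li delete the first letter of $u$ and the first letter of $v$
\li \Return $\proc{Equal}(u,v)$
\end{codebox}
\caption{The word problem for a left cancellative $C(3)$ monoid}
\label{fig_algorithm}
\end{figure}

\begin{theorem}\label{thm_quadratic}
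A monoid given by a $C(3)$ presentation is left cancellative if and only if the
two sides of each relation begin with different letters, and dually on the
right. If it is left or right cancellative then its word problem is solvable in
time $O(|u| \, |v|)$ for non-empty inputs $u$ and $v$, and its Dehn function is
at most quadratic.
\end{theorem}
\begin{proof}
The first statement follows from Lemma~\ref{lemma_front}(i), the remarks before
it, and symmetry. For the second, we may assume by symmetry that the monoid is
left cancellative.

Each recursive call of \proc{Flip} is on a shorter word, since $q$ is not a
piece and so is non-empty. By induction on $|u|$, if $\proc{Flip}(u)$ returns a
word then this word is obtained from $u$ by at most $|u|$ rewrites. By the same
induction and Lemma~\ref{lemma_ladder}, if $u \approx Rw$ then $\proc{Flip}(u)$
returns a word beginning with $\ol{R}$.

Now suppose $u \equiv v$ and the first letters differ. By
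Lemma~\ref{lemma_front}(ii), $\proc{Flip}(u)$ returns a word with the same first
letter as $v$. Since the monoid is left cancellative, and $\epsilon$ is
equivalent only to itself, it follows by induction on $|v|$ that
$\proc{Equal}(u,v)$ returns \const{Yes} exactly if $u \equiv v$.

Store $u$, $v$ and the pending calls of \proc{Flip} on three stacks. Apart from
its recursive call, each call of \proc{Flip} inspects and alters only a prefix
of bounded length, so \proc{Flip} runs in linear time. At every stage of
\proc{Equal}, the letters deleted so far followed by the current first argument
form a word equivalent to the original $u$. By Remmers' bound the first argument
therefore has length at most $\delta |u|$. There are at most $|v|$ calls to
\proc{Flip} from \proc{Equal}, so the total time and the total number of
rewrites are both $O(|u| \, |v|)$. When the answer is \const{Yes}, these
rewrites form a derivation from $u$ to $v$.
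\end{proof}

The bound on the Dehn function is attained by the cancellative $C(3)$ monoid
$\langle a, b, c \mid abc \equiv cba \rangle$. Here $ab$ commutes with $cb$, and
each rewrite changes the relative order of just one $a$ and one $c$, so $n^2$
rewrites are needed to take $(ab)^n (cb)^n$ to $(cb)^n (ab)^n$. We do not know
whether the time bound in Theorem~\ref{thm_quadratic} can be made linear. Nor do
we have a description of the finitely generated submonoids of $C(3)$ monoids
which are not homogeneous.

\end{document}
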